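\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathbb{R}^{d}}
\newcommand{\mat}{Mat\'{e}rn}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Sharp boundary laws for local interpolation and Vecchia approximation with \mat\ kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $d\ge2$ and any real $m>d/2$, we study interpolation with the \mat\ kernel $\Phi_{m,d}$ at $N$ quasi-uniform nodes of a bounded Lipschitz domain in $\rd$. We find the mean-square rate at which the Lagrange functions decay along the boundary. We deduce that the Kullback--Leibler divergence of Vecchia's approximation, with maximin ordering and $k$ nearest neighbours, has the exact order $N^{1-1/d}/k$ for $N^{1/(2m)}\le k\le cN$. Thus, whatever the smoothness, the divergence tends to zero if and only if $k/N^{1-1/d}\to\infty$. For integer $m$, we construct conditioning sets that reach divergence $\varepsilon$ with $N+(N^2/\varepsilon)^{(d-1)/(d+1)}$ nonzero precision entries, up to logarithms. If the boundary has a smooth piece, no precision matrix does better, so near-linear sparsity is possible exactly when $d\le3$.
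\end{abstract}

\section{Introduction}

Kernel interpolation is a global process, and its use on large data sets relies on its being nearly local. Given a positive definite kernel $\Phi$ and a set $X\subset\rd$ of nodes, the \emph{Lagrange function} $\chi_\xi$ is the combination of the translates $\Phi(\cdot-\eta)$, $\eta\in X$, that equals $1$ at $\xi\in X$ and $0$ at the other nodes. Let $\Phi=\Phi_{m,d}$ be the \mat\ kernel, the fundamental solution of $(1-\Delta)^m$. For integer $m>d/2$, Bejancu \cite{B} proved that on the grid $h\mathbb{Z}^d$ the function $\chi_\xi$ decays like $e^{-c|x-\xi|/h}$, with constants independent of $h$. Estimates of this type for scattered nodes are due to Matveev \cite{Mat} and to Hangelbroek et al.\ \cite{HNW}. They allow $\chi_\xi$ to be computed from the $k$ nodes nearest to $\xi$, where $k$ is a power of the logarithm of the number $N$ of nodes (Fuselier et al.\ \cite{FHNWW}).

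In spatial statistics, the same locality is called the \emph{screening effect} (Stein \cite{St}). It underlies the widely used approximation of Vecchia \cite{V}, in which the density of a Gaussian vector with covariance $K=(\Phi(x_i-x_j))$ is replaced by
\begin{equation}\label{eq:vecchia}
\prod_{i=1}^N p\big(z(x_i)\mid z(x),\ x\in S_i\big),\qquad S_i\subset\{x_1,\dots,x_{i-1}\}.
\end{equation}
This amounts to a sparse approximate Cholesky factorization of $K^{-1}$. The standard choice is to order the nodes from coarse to fine by the maximin rule, and to let $S_i$ consist of the $k$ nearest predecessors of $x_i$ (Guinness \cite{Gu}).

Real data stop at a boundary, and the results guaranteeing that a polylogarithmic $k$ is accurate all remove that boundary in some way. The nodes fill a sphere in \cite{FHNWW}, and extra nodes are placed outside the domain in \cite{HNRW}. Sch\"afer et al.\ \cite{SSO,SKO} prove that $O(\log^d(N/\varepsilon))$ neighbours give accuracy $\varepsilon$ when the kernel is the Green function of an integer-order Dirichlet problem. They point out \cite[\S2.2]{SSO} that the \mat\ kernel itself is not covered, because screening is weaker near the boundary. Kang et al.\ \cite{KSGK} prove that the Kullback--Leibler divergence $\mathcal{D}$ of (\ref{eq:vecchia}) tends to zero with $k$ of order $\log^dN$, for fields conditioned to vanish outside the domain. They conjecture that their results remain a guide without this conditioning. Szab\'o and Zhu \cite{SZ} obtain optimal posterior contraction with bounded $k$, by treating (\ref{eq:vecchia}) as a model in its own right rather than as an approximation.

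In the present paper, we determine the effect of the boundary for the unmodified \mat\ kernel. For every real $m>d/2$ and every bounded Lipschitz domain in dimension $d\ge2$, we prove (Theorem~\ref{th:nn}) that
\[
\mathcal{D}\asymp N^{1-1/d}/k,\qquad N^{1/(2m)}\le k\le cN,
\]
and that the total relative error of the local Lagrange functions has the same order. On average, each of the roughly $N^{1-1/d}$ nodes next to the boundary loses a fraction $1/k$ of its energy through the empty exterior. In the plane, therefore, many more than $\sqrt N$ neighbours are necessary and sufficient for $\mathcal{D}\to0$. With many fewer, the exact and approximate laws become mutually singular (Corollary~\ref{cor:threshold}). In particular, the divergence result of \cite{KSGK} fails without boundary conditioning, for every smoothness.

We then ask whether other conditioning sets can repair this. For integer $m$, the answer depends on the dimension (Theorem~\ref{th:sparse}). Explicit sets that follow the boundary restore near-linear sparsity for $d=2,3$. For $d\ge4$, any precision matrix of bounded divergence needs about $N^{2(d-1)/(d+1)}$ nonzero entries, provided the boundary has a smooth piece.

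The method is to sum over the nodes before estimating. This turns the decay problem into a question about the error of \emph{extrapolation}, which we answer by varying the domain in the manner of Hadamard. No pointwise boundary regularity is needed. The resulting Lemma~\ref{le:extra} is a mean-square counterpart of the half-order boundary effect found by Johnson \cite{J1,J2} for surface splines. We also use a Caccioppoli inequality with a tail in the spirit of \cite{DKP}, the uniqueness argument of M.~Riesz \cite{R}, and the translation argument of Savar\'e \cite{Sa}.

Section~\ref{sec:pre} collects preliminary material. Section~\ref{sec:decay} proves the main decay estimate, and section~\ref{sec:nn} derives the rates for nearest neighbours. Section~\ref{sec:sparse} treats optimal sparse approximations.

\section{Local interpolation with \mat\ kernels}\label{sec:pre}

\textbf{\mat\ kernels and power functions.}
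Throughout, $d\ge2$ and $m>d/2$ is real. The fundamental solution $\Phi$ of $L=(1-\Delta)^m$ is a positive multiple of $|x|^\nu K_\nu(|x|)$, where $\nu=m-d/2$. It is the reproducing kernel of the real Sobolev space $H=H^m(\rd)$, with inner product $\ip uv=\int uLv$ and norm $\|\cdot\|$.

Dilation by $\kappa$ turns $L$ into a multiple of $L_\kappa=(\kappa^2-\Delta)^m$, whose form we denote by $\ip uv_\kappa$. Away from the origin, the kernel of $L_\kappa$ is zero if $m$ is an integer. Otherwise it is a nonzero multiple of $\int_0^\infty e^{-\kappa^2\tau-|x|^2/(4\tau)}\tau^{-1-m-d/2}d\tau$. Its derivatives of order $j$ are therefore $O(|x|^{-d-2m-j})$, uniformly in $\kappa\ge0$. In particular, if the supports of $u$ and $v$ are a positive distance apart,
\begin{equation}\label{eq:off}
|\ip uv_\kappa|\le C\iint|u(x)|\,|v(y)|\,|x-y|^{-d-2m}\,dx\,dy .
\end{equation}

For a closed set $E$, let $V_E=\{v\in H:v|_E=0\}$, and let $G_E$ be the reproducing kernel of $V_E$. The \emph{power function} is
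\[
P_E(y)=G_E(y,y)^{1/2}=\sup\{v(y):v\in V_E,\ \|v\|\le1\}.
\]
If $E\subset E'$, then $G_E-G_{E'}$ reproduces $V_E\ominus V_{E'}$, so
\begin{equation}\label{eq:pyth}
\|G_E(\cdot,y)-G_{E'}(\cdot,y)\|^2=P_E(y)^2-P_{E'}(y)^2 .
\end{equation}

\noindent\textbf{The nodes.}
Let $\Omega$ be a bounded Lipschitz domain and $\delta(x)=\dist(x,\Omega)$. The \emph{depth} of a point of $\Ob$ is its distance to $\partial\Omega$. Given $x_1,\dots,x_N\in\Ob$, put $X_n=\{x_1,\dots,x_n\}$ and $h_n=n^{-1/d}$. We assume that, for some $\rho\ge1$ and all $n\le N$,
\begin{equation}\label{eq:nodes}
\sup_{x\in\Omega}\dist(x,X_n)\le\rho h_n,\qquad |x_i-x_j|\ge h_n/\rho\quad(i<j\le n).
\end{equation}
This holds for the \emph{maximin ordering} of any quasi-uniform set, in which $x_n$ is a remaining node farthest from $X_{n-1}$. Indeed, $\dist(x_n,X_{n-1})$ is then the separation of $X_n$, a multiple of it bounds the fill distance, and a volume count gives (\ref{eq:nodes}).

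Positive constants $c,C$ depend only on $d,m,\Omega,\rho$ and on constants fixed earlier. We always assume that $N$ exceeds such a constant. A closed set $Y\subset\Ob$ is \emph{$h$-dense} if every point of $\Omega$ is within $Ch$ of $Y$.
\medskip

\noindent\textbf{Local Lagrange functions and Vecchia's approximation.}
Let $Z$ be finite and $\xi\in Z$. The Lagrange function $\chi^Z_\xi$ has the least norm among functions with its values on $Z$, and this norm is $1/P_{Z\setminus\xi}(\xi)$. The normalized function $u=\chi^Z_\xi/\|\chi^Z_\xi\|$ is orthogonal to $V_Z$, so
\begin{equation}\label{eq:orth}
\ip u{\varphi u}=0\quad\text{for all }\varphi\in C_c^\infty(\rd\setminus\xi).
\end{equation}
For $S\subset Z\setminus\xi$, the \emph{local} Lagrange function $\chi_\xi^{S\cup\xi}$ is the projection of $\chi_\xi^Z$ onto $V_{S\cup\xi}^\perp$. Its relative error is therefore
\begin{equation}\label{eq:excess}
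e(\xi,S,Z):=\frac{\|\chi^Z_\xi-\chi_\xi^{S\cup\xi}\|^2}{\|\chi^Z_\xi\|^2}
=1-\frac{P_{Z\setminus\xi}(\xi)^2}{P_S(\xi)^2}
=\sup_{v\in V_{S\cup\xi},\ \|v\|\le1}\ip uv^2 .
\end{equation}
Squared power functions are conditional variances. By the chain rule, the Kullback--Leibler divergence $\mathcal D$ from $\mathcal N(0,K)$ to (\ref{eq:vecchia}) is
\begin{equation}\label{eq:KL}
\mathcal D=-\frac12\sum_{i=1}^N\log\big(1-e(x_i,S_i,X_i)\big).
\end{equation}

We treat two \emph{families} of normalized Lagrange functions $u_i$, each attached to $\xi=x_i$ and each having a scale $h$.
\begin{itemize}
\item The \emph{Lagrange family} has $Z=X_N$, $1\le i\le N$, and $h=h_N$.
\item A \emph{Newton family} has $Z=X_i$, $n<i\le n'$, where $n'\le Cn$, and $h=h_{n'}$. It is an orthonormal basis of $V_{X_n}\ominus V_{X_{n'}}$.
\end{itemize}

\noindent\textbf{Local norms.}
A \emph{region of size $r\le C$} is an open ball or spherical shell whose radii are fixed multiples of $r$. Let $|v|_U$ be the Sobolev--Slobodeckij seminorm of order $m$ on $U$. For a region $U$ of size $r$, put
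\[
\|v\|_U^2=|v|_U^2+r^{-2m}\|v\|_{L_2(U)}^2 .
\]
A \emph{cutoff of scale $r$} is a smooth function $\psi$ with $0\le\psi\le1$ and $|\partial^\alpha\psi|\le C_\alpha r^{-|\alpha|}$.

We use three standard facts without comment. If $\psi$ is supported in $U$ at distance at least $cr$ from $\partial U$, then $\|\psi v\|\le C\|v\|_U$. If the sets $U_j$ have bounded overlap, then $\sum|v|_{U_j}^2\le C|v|_{\cup U_j}^2$. If the supports of the $v_j$ have bounded overlap, then $\|\sum v_j\|^2\le C\sum\|v_j\|^2$.

We also use the \emph{zeros lemma} (cf.\ \cite{NWW}). Let $Y$ be $h$-dense, and let $U$ be a region of size $r\ge Ch$ that contains a ball $B'\subset\Omega$ of radius at least $cr$. If $v=0$ on $Y\cap B'$, then
\begin{equation}\label{eq:zeros}
\|v\|_U+r^{d/2-m}\sup_U|v|\le C|v|_U .
\end{equation}
This follows from the Bramble--Hilbert lemma \cite{DS}, since $Y\cap B'$ is a norming set for polynomials of degree less than $m$. By the cone condition, every small region centred in $\Ob$ contains such a ball $B'$.

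Covering by balls, we obtain for $v\in V_Y$, $h\le r\le1$, and any cutoff $\eta$ of scale $r$ supported in $\{\delta\le Cr\}$,
\begin{equation}\label{eq:layer}
\|\eta v\|+r^{-m}\|v\|_{L_2(\{\delta\le r\})}\le C\|v\|,\qquad
P_Y(y)\le C\min(1,h+\delta(y))^{m-d/2}.
\end{equation}
For small $r$, the $L_2$ estimate has a \emph{local form}: on $A\cap\{\delta\le r\}$, one may replace $\|v\|$ by the seminorm of $v$ on the $Cr$-neighbourhood of $A$.

Conversely, bump functions show that $P_E(y)\ge c\min(1,\dist(y,E))^{m-d/2}$. Comparing with a sum of bumps, we find for $h=h_N$ and $\chi_\xi=\chi_\xi^{X_N}$ that
\begin{equation}\label{eq:bessel}
\|\chi_\xi\|\asymp h^{d/2-m},\qquad\Big\|\sum a_\xi\chi_\xi\Big\|^2\le Ch^{d-2m}\sum a_\xi^2 .
\end{equation}

\begin{lemma}\label{le:growth}
Let $Y$ be $h$-dense, $z\in\Ob$ and $Ch\le t\le c$. If $v\in H$ vanishes on $Y\cap B(z,t)$, then $\|v\|_{B(z,2^jt)}\le C(j+1)\|v\|$ whenever $j\ge0$ and $2^jt\le C$.
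\end{lemma}

\begin{proof}
Let $r_j=2^jt$ for $0\le j\le J$, where $r_J\asymp1$. Choose polynomials $\pi_j$ of degree less than $m$ with $\|v-\pi_j\|_{B(z,r_j)}\le C\|v\|$. We may take $\pi_J=0$ and, by (\ref{eq:zeros}), $\pi_0=0$. Then
$|\partial^\alpha(\pi_{j+1}-\pi_j)(z)|\le Cr_j^{m-d/2-|\alpha|}\|v\|$.
Sum these bounds upwards from $0$ if $|\alpha|\le m-d/2$, and downwards from $J$ otherwise. This gives $|\partial^\alpha\pi_j(z)|\le C(j+1)r_j^{m-d/2-|\alpha|}\|v\|$, and the claim follows.
\end{proof}

\section{Decay in the presence of a boundary}\label{sec:decay}

We measure the size of a function at distance $r$ from $z$ by
\[
T(u;z,r)=r^{m+d/2}\int_{\rd}\frac{|u(x)|\,dx}{(r+|x-z|)^{d+2m}},\qquad T_i(r)=T(u_i;x_i,r).
\]
Changing $r$ by a bounded factor changes $T$ by a bounded factor. Lemma~\ref{le:cacc} below shows that $T_i(r)$ controls the energy of $u_i$ on any shell of size $r$ about $x_i$. The two estimates in the next theorem therefore match.

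\begin{theorem}\label{th:main}
\emph{(i)} Every family of scale $h$ satisfies
\begin{equation}\label{eq:up}
\sum_iT_i(r)^2\le Chr^{-d},\qquad ch^{1-1/(2m)}\le r\le C .
\end{equation}
\emph{(ii)} There are $\theta,a,t_0\in(0,1)$ and $A>1$ such that the Lagrange family, and the Newton family with $n=\lfloor\theta N\rfloor$ and $n'=N$, satisfy
\begin{equation}\label{eq:low}
\sum_i\|u_i\|_{U_i}^2\ge cht^{-d},\qquad h^{1-1/(2m)}\le t\le t_0,
\end{equation}
where $U_i=\{x:at<|x-x_i|<At\}$.
\end{theorem}

The proof requires two local lemmas and an estimate for extrapolation.

\begin{lemma}\label{le:cacc}
Let $U'\Subset U$ be regions of size $r$ with the same centre $z$. Suppose that $u\in H$ satisfies $\ip u{\varphi u}=0$ for all $\varphi\in C_c^\infty(U)$. Then, with $T=T(u;z,r)$,
\[
\|u\|_{U'}^2\le Cr^{-m-d/2}\|u\|_{L_1(U)}\,T\le CT^2 .
\]
\end{lemma}

\begin{proof}
By dilation, we take $r=1$ and work with $L_\kappa$, $\kappa\le C$. Put $b=\|u\|_{L_1(U)}$, so that $b\le CT$. The values of the symbol of $L_\kappa$ at $\omega$ and $\omega'$ differ by at most $C|\omega-\omega'|(1+|\omega|+|\omega'|)^{2m-1}$. The inequalities of Peetre and Young then give
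\[
|\ip{\varphi f}g_\kappa-\ip f{\varphi g}_\kappa|\le C_\varphi\|f\|_{H^{m-1/2}}\|g\|_{H^{m-1/2}},\qquad\varphi\in C_c^\infty(U),
\]
where $C_\varphi$ is bounded by a fixed $C^l$ norm of $\varphi$.

Choose cutoffs $\varphi_n\in C_c^\infty(U)$ of scale $2^{-n}$, with $\varphi_0=1$ on $U'$ and $\varphi_{n+1}=1$ within distance $c2^{-n}$ of the support of $\varphi_n$. Put $f_n=\varphi_nu$. Apply the last display with $\varphi=\varphi_n$, $f=f_{n+1}$ and $g=f_n$. By hypothesis,
\[
\ip{f_{n+1}}{\varphi_n^2u}_\kappa=-\ip{(1-\varphi_{n+1})u}{\varphi_n^2u}_\kappa ,
\]
which we estimate by (\ref{eq:off}). Since $\|f\|_{H^m}^2\le C(\ip ff_\kappa+\|f\|_{L_1}^2)$, we obtain, for some fixed $p$,
\[
\|f_n\|_{H^m}^2\le C2^{pn}\big(\|f_{n+1}\|_{H^{m-1/2}}^2+bT\big).
\]
Splitting the Fourier integral at $|\omega|=1/\sigma$ shows that
$\|f\|_{H^{m-1/2}}^2\le\sigma\|f\|_{H^m}^2+C\sigma^{-2m-d}\|f\|_{L_1}^2$ for $\sigma\le1$. Hence there is a fixed $p'$ such that $\|f_n\|_{H^m}^2=O(2^{p'n})$ and, for every $\gamma>0$,
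\[
\|f_n\|_{H^m}^2\le\gamma\|f_{n+1}\|_{H^m}^2+C_\gamma2^{p'n}bT .
\]
Iterating with $\gamma=2^{-p'-1}$ gives $\|f_0\|_{H^m}^2\le CbT$.
\end{proof}

\begin{lemma}\label{le:uc}
In the setting of Lemma~\ref{le:cacc}, let $B'\subset U$ be a ball of radius at least $cr$, let $Z$ be a set of at most $C$ points, and put
\[
\mathcal R=\sup\{\ip u\varphi:\varphi\in C_c^\infty(U\setminus Z),\ \|\varphi\|\le1\}.
\]
For every $\gamma>0$, there are $r_\gamma,C_\gamma>0$, independent of $u,z,Z,B'$, such that
\[
\|u\|_{U'}\le\gamma T+C_\gamma\big(r^{-m}\|u\|_{L_2(B')}+\mathcal R\big),\qquad r\le r_\gamma .
\]
\end{lemma}

\begin{proof}
Suppose not, and rescale the counterexamples to $r=1$, $z=0$. We get functions $u_n$ and parameters $\kappa_n\to0$ with $T=1$ and $\|u_n\|_{U'}>\gamma$. Since $\|u_n\|_{U'}\le C$, we also have $\|u_n\|_{L_2(B_n')}+\mathcal R_n\to0$.

Along a subsequence, $B_n'$ and $Z_n$ converge to some $B'$ and $Z$. Also $u_n\,dx$ converges vaguely to a measure $\mu$ with $\int(1+|x|)^{-d-2m}d|\mu|<\infty$. By Lemma~\ref{le:cacc} and Rellich's theorem, we may assume that $u_n$ converges in $L_1$ locally in $U$. Its limit is not zero, by the first inequality of that lemma applied to a region between $U'$ and $U$. Thus $\mu\ne0$ on $U\setminus Z$, while $\mu=0$ on $B'$.

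Let $\varphi\in C_c^\infty(U\setminus Z)$. The functions $L_{\kappa_n}\Delta\varphi$ converge uniformly, and they are uniformly $O((1+|x|)^{-d-2m-2})$. Since $\mathcal R_n\to0$, it follows that
\[
\int(-\Delta)^{m+1}\varphi\,d\mu=0 .
\]
If $m$ is an integer, $\mu$ is thus real analytic on the connected set $U\setminus Z$, a contradiction.

Otherwise, $\int|x-y|^{-d-2m-2j}d\mu(y)=0$ for $x\in B'\setminus Z$ and $j=1$. Repeated application of $\Delta_x$ gives the same for every $j\ge1$. By polynomial approximation in the variable $|x-y|^{-2}$, the real analytic function $\mu*e^{-|\cdot|^2}$ vanishes on $B'\setminus Z$, hence everywhere. So $\mu=0$, again a contradiction.
\end{proof}

The next lemma is the central step. It compares extrapolation from the nodes with extrapolation from the whole domain. Put $\omega_t=(t+\delta)^{-2m}$.

\begin{lemma}\label{le:extra}
\emph{(i)} If $Y$ is $h$-dense and $h\le t\le1$, then
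\[
\int_{\delta>0}\omega_t\,(P_Y^2-P_{\Ob}^2)\le Cht^{-d}.
\]
\emph{(ii)} There are $a,t_0>0$ and, for $t\le t_0$, sets $E_t\subset\{at<\delta\le t\}$ such that
\[
\int_{E_t}(P_{X_n}^2-P_{\Ob}^2)\ge ch_nt^{2m-d}\quad\text{whenever }h_n\le ct .
\]
\end{lemma}

\begin{proof}
We proceed in three steps.

1. \emph{Variation of the domain.} There is a smooth, compactly supported vector field of length at most $1$ that points outwards and is uniformly transversal to $\partial\Omega$ \cite[Lemma~1.5.1.9]{Gr}. Let $F_\tau$ be its flow and $\Omega_\tau=F_\tau(\Ob)$, for $|\tau|\le\tau_*$ with $\tau_*$ small. For $\tau<\tau'$, the distance from $\Omega_\tau$ to the complement of $\Omega_{\tau'}$ and the volume of $\Omega_{\tau'}\setminus\Omega_\tau$ are both comparable to $\tau'-\tau$.

We have $\|v\circ F_\tau\|\le(1+C|\tau|)\|v\|$. For integer orders this is the chain rule, and for real $m$ it follows by interpolation. Writing $p_\tau=P_{\Omega_\tau}^2$, we conclude that
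\begin{equation}\label{eq:flow}
p_\tau(F_\tau y)=(1+O(|\tau|))\,p_0(y).
\end{equation}
Also $\omega_t\circ F_\tau=(1+O(|\tau|/t))\,\omega_t$ for $|\tau|\le t$, and (\ref{eq:layer}) gives $\int\omega_tp_0\le Ct^{1-d}$. Put $D_\tau=(p_{-\tau}-p_\tau)^{1/2}$. A change of variables yields
\begin{equation}\label{eq:D}
\int\omega_tD_\tau^2\le
\begin{cases}C\tau t^{-d},&0<\tau\le t,\\ C(\tau/t)^{2m}\tau^{1-d},&\tau>t,\end{cases}
\end{equation}
where the second case follows from the first and $\omega_t\le(\tau/t)^{2m}\omega_\tau$.

In the other direction, (\ref{eq:flow}) gives $\int_{\Omega_t}p_h=(1+O(h))\int_{\Omega_{t-h}}p_0$. Since $p_0\asymp\delta^{2m-d}$ near $\Omega$, we have for $h\le t/2$
\[
\int_{\Omega_t}(p_0-p_h)\ge\int_{\Omega_t\setminus\Omega_{t-h}}p_0-Ch\int_{\Omega_t}p_0\ge(c-Ct)\,ht^{2m-d}.
\]
By (\ref{eq:D}), the part of the left side over $\Omega_{a't}$ is at most $Ch(a't)^{2m-d}$ if $h\le a't$. Fix $a'$ and $t_0$ small and put $E_t=\Omega_t\setminus\Omega_{a't}$. Then
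\begin{equation}\label{eq:had}
\int_{E_t}(p_0-p_h)\ge cht^{2m-d},\qquad h\le a't,\quad t\le t_0 .
\end{equation}

2. \emph{Proof of (i).} We may assume $2h\le\tau_*$. Fix $y\notin\Ob$ and write
\[
G_\tau=G_{\Omega_\tau}(\cdot,y),\qquad w=G_Y(\cdot,y),\qquad g=w-G_0 .
\]
Then $g\perp G_0$ and $\|g\|^2=g(y)=P_Y(y)^2-p_0(y)$. Let $\eta$ be a cutoff of scale $h$, equal to $1$ on $\Omega_{-2h}$ and supported in $\Omega_{-h}$. Since $(1-\eta)g\in V_{\Omega_{-2h}}$,
\begin{equation}\label{eq:split}
\|g\|^2=\ip{(1-\eta)g}{G_{-2h}}=\ip{(1-\eta)g}{G_{-2h}-G_0}-\ip{\eta g}{G_0}.
\end{equation}
The first term is at most $C\|g\|D_{2h}(y)$, by (\ref{eq:pyth}) and (\ref{eq:layer}).

For the second term, let $\tau_j=2^{j+1}h$, for all $j\ge0$ with $\tau_j\le\tau_*$. Partition $\rd$ into $\Omega_{\tau_0}$, the layers $\Omega_{\tau_j}\setminus\Omega_{\tau_{j-1}}$, and a remainder. On $\Omega_\tau$, we have $G_0=G_0-G_\tau\in V_{\Ob}$, so (\ref{eq:layer}) gives
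\begin{equation}\label{eq:G0}
\|G_0\|_{L_2(\Omega_\tau)}\le C\tau^mD_\tau(y).
\end{equation}
On the $j$-th piece, $G_0$ is supported at distance at least $c\tau_j$ from the support of $\eta$. Moreover, $\|\eta g\|_{L_2}\le Ch^m\|g\|$. Applying (\ref{eq:off}) and Young's inequality on each piece, we deduce from (\ref{eq:split}) that
\begin{equation}\label{eq:Sigma}
\|g\|\le C\Sigma(y),\qquad\Sigma:=\sum_j(h/\tau_j)^mD_{\tau_j}+h^mp_0^{1/2}.
\end{equation}
By (\ref{eq:D}), and since $m>1/2$ and $d\ge2$,
\begin{equation}\label{eq:Sigma2}
\Big(\int\omega_t\Sigma^2\Big)^{1/2}\le C\sum_{\tau_j\le t}(h/\tau_j)^m\tau_j^{1/2}t^{-d/2}+C(h/t)^mt^{(1-d)/2}\le Ch^{1/2}t^{-d/2}.
\end{equation}
This proves (i).

3. \emph{Proof of (ii).} Keep this notation, with $Y=X_n$, $h=h_n$ and $y\in E_t$. Let $\eta'$ be a cutoff of scale $h$, equal to $1$ on $\Omega_h\setminus\Omega_0$ and supported within $Ch$ of $\partial\Omega$. The projection of $G_0$ onto $V_{\Omega_h}$ is $G_h$, and $(1-\eta')G_0\in V_{\Omega_h}$. Hence
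\[
p_0(y)-p_h(y)\le\|\eta'G_0\|^2\le C\|g\|^2+C\sum_z\|w\|_{B(z,r)}^2 ,
\]
where $r=Ch$ and $z$ runs over a maximal $h$-separated subset of $\partial\Omega$.

We have $\ip wv=v(y)$ for $v\in V_Y$, and $y\notin B(z,2r)$. So Lemma~\ref{le:uc} applies to $w$ with $U=B(z,2r)$, $Z=Y\cap U$, $\mathcal R=0$ and $B'\subset\Omega$. On $\Omega$ we have $w=g$. By (\ref{eq:layer}), it follows that, for small $h$,
\begin{equation}\label{eq:step3}
p_0(y)-p_h(y)\le C\gamma^2\sum_zT(w;z,r)^2+C_\gamma\|g\|^2 .
\end{equation}
If $h+\dist(x,\partial\Omega)\ge c\sigma$ on the support of $f$, then the Cauchy--Schwarz inequality and the separation of the points $z$ give
\[
\sum_zT(f;z,r)^2\le Ch^{2m}\sigma^{-4m}\|f\|_{L_2}^2 .
\]
Apply this to the restrictions of $w=G_0+g$ to the pieces of step 2. Using (\ref{eq:G0}), (\ref{eq:layer}) and (\ref{eq:Sigma}), we get $\sum_zT(w;z,r)^2\le C\Sigma(y)^2$.

Finally, integrate (\ref{eq:step3}) over $E_t$. By (\ref{eq:had}) and (\ref{eq:Sigma2}),
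\[
cht^{2m-d}\le C\gamma^2ht^{2m-d}+C_\gamma\int_{E_t}(P_Y^2-p_0).
\]
Fixing $\gamma$ small proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) We may assume that $h$ is small. We first show that
\begin{equation}\label{eq:ext}
\int_{\delta>0}\omega_t\sum_iu_i^2\le Cht^{-d},\qquad h\le t\le1 .
\end{equation}
For a Newton family, $\sum u_i^2=P_{X_n}^2-P_{X_{n'}}^2$, and Lemma~\ref{le:extra}(i) applies. For the Lagrange family, split $X_N$ into boundedly many classes, each so widely separated that its complement $Y$ in $X_N$ is $h$-dense. The $u_i$ of one class lie in $V_Y\ominus V_{\Ob}$. By (\ref{eq:bessel}), their squares sum to at most $C(P_Y^2-P_{\Ob}^2)$, and (\ref{eq:ext}) follows again.

Let $r_l=2^lh$. Put $A_{i,0}=B(x_i,h)$ and $A_{i,l}=B(x_i,r_l)\setminus B(x_i,r_{l-1})$ for $l\ge1$, and define
\[
b_l^2=r_l^{-2m}\sum_i\|u_i\|_{L_2(A_{i,l})}^2,\qquad\mathcal T_j^2=\sum_iT_i(r_j)^2,\qquad\beta=m+d/2 .
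\]
The Cauchy--Schwarz and Minkowski inequalities give
\begin{equation}\label{eq:rec1}
\mathcal T_j\le C\sum_{l\ge0}2^{-\beta|j-l|}b_l .
\end{equation}
By (\ref{eq:ext}), the exterior of $\Omega$ contributes at most $Cs_l^2$ to $b_l^2$, where $s_l=h^{1/2}\min(r_l,1)^{-d/2}$. By (\ref{eq:layer}), $\Omega$ contributes at most $Ch^{-d}$, so $b_l\le Ch^{-d/2}$ for all $l$. For $l$ beyond a fixed constant, the local form of (\ref{eq:layer}) and Lemma~\ref{le:cacc} give the better bound $\|u_i\|_{L_2(A_{i,l}\cap\Omega)}\le Ch^mT_i(r_l)$. Hence, for such $l$,
\begin{equation}\label{eq:rec2}
b_l\le C2^{-ml}\mathcal T_l+Cs_l .
\end{equation}

Put $g_j=h^{-d/2}2^{-\beta j}+s_j$ and $\Lambda=\sup_j\mathcal T_j/g_j$, which is finite. In (\ref{eq:rec1}), use the crude bound for $l\le l_1$ and (\ref{eq:rec2}) for $l>l_1$. Since $g_l\le2^{\beta|j-l|}g_j$ and $\beta>d/2$, we get
\[
\Lambda\le C(l_1)+C2^{-ml_1}\Lambda .
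\]
A large fixed $l_1$ gives $\Lambda\le C$. Thus
\[
\sum_iT_i(r)^2\le C\big(hr^{-d}+h^{2m}r^{-d-2m}\big),\qquad h\le r\le C,
\]
which implies (\ref{eq:up}).

(ii) Apply Lemma~\ref{le:extra}(ii) to $X_n$ and Lemma~\ref{le:extra}(i) to $X_N$, with $n=\lfloor\theta N\rfloor$. For a small fixed $\theta$, we obtain
\[
\int_{E_t}(P_{X_n}^2-P_{X_N}^2)\ge cht^{2m-d}.
\]
For the Newton family, the integrand equals $\sum u_i^2$. For the Lagrange family, it is at most $C\sum u_i^2$. To see this, note that $g=G_{X_n}(\cdot,y)-G_{X_N}(\cdot,y)$ equals $\sum g(\xi)\chi_\xi$, and that $\sum g(\xi)^2\le Ch^{2m-d}\|g\|^2$ by (\ref{eq:zeros}). Therefore $\|g\|^2=g(y)\le C\|g\|(\sum u_i(y)^2)^{1/2}$.

In both cases, then, $\sum_i\|u_i\|_{L_2(E_t)}^2\ge cht^{2m-d}$. For $r\ge At$ with $A$ large, the local form of (\ref{eq:layer}) and Lemma~\ref{le:cacc} bound the $L_2$ norm of $u_i$ on $E_t\cap\{r\le|x-x_i|<2r\}$ by $Ct^mT_i(r)$. Summing over dyadic $r$ and using (\ref{eq:up}), we get
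\[
\sum_i\|u_i\|_{L_2(E_t\setminus B(x_i,At))}^2\le CA^{-d}ht^{2m-d}.
\]
Fix $A$ large. Since $E_t\cap B(x_i,At)\subset U_i$, we obtain (\ref{eq:low}).
\end{proof}

\section{Convergence rates for nearest neighbours}\label{sec:nn}

Let $\mathcal D_k$ be the divergence (\ref{eq:KL}) when $S_i$ consists of the $\min(k,i-1)$ predecessors nearest to $x_i$, with ties broken arbitrarily. Let
\[
\mathcal E_k=\sum_{\xi\in X_N}\frac{\|\chi_\xi-\chi_\xi^{(k)}\|^2}{\|\chi_\xi\|^2},
\]
where $\chi_\xi^{(k)}$ is the Lagrange function built on $\xi$ and the $k$ other nodes nearest to it.

\begin{theorem}\label{th:nn}
Let $d\ge2$ and $m>d/2$, let $\Omega$ be a bounded Lipschitz domain, and assume \emph{(\ref{eq:nodes})}. Then
\[
\mathcal D_k\asymp\mathcal E_k\asymp\frac{N^{1-1/d}}{k},\qquad N^{1/(2m)}\le k\le cN,
\]
with constants depending only on $d,m,\Omega,\rho$.
\end{theorem}

\begin{proof}
Write $S_i$ for the neighbours of $x_i$ and $e_i$ for the error (\ref{eq:excess}), in either problem. In the first problem, $e_i=0$ for $i\le k+1$, and we group the other indices into Newton families with $n'\le2n$.

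\emph{Upper bound.} Consider a family of scale $h$, and put $t=chk^{1/d}$ with $c$ small. Then $t\ge ch^{1-1/(2m)}$, and $S_i$ contains every node of $Z\setminus x_i$ in $B(x_i,t)$. Let $r_j=2^jt\le C$. Choose cutoffs $\psi_j$ of scale $r_j$, supported in $\{r_j/2\le|x-x_i|\le2r_j\}$, whose sum is $1$ on $\Ob\setminus B(x_i,t)$.

If $v\in V_{S_i\cup x_i}$, then $v-\sum\psi_jv\in V_Z$, so $\ip{u_i}v=\sum_j\ip{u_i}{\psi_jv}$. In the $j$-th term, split $u_i$ by a cutoff of scale $r_j$ that equals $1$ on a slightly larger shell. Estimate the near part by Lemma~\ref{le:cacc} and the far part by (\ref{eq:off}). Together with Lemma~\ref{le:growth}, this gives
\[
|\ip{u_i}{\psi_jv}|\le CT_i(r_j)\|v\|_{B(x_i,4r_j)}\le C(j+1)T_i(r_j)\|v\| .
\]
By (\ref{eq:excess}), Minkowski's inequality and (\ref{eq:up}),
\[
\sum_ie_i\le Cht^{-d}\le Ch^{1-d}/k .
\]
This is the bound for $\mathcal E_k$. Summing it over the Newton families gives a geometric series. Moreover, $1-e_i\ge c$, because both power functions in (\ref{eq:excess}) are comparable to $h^{m-d/2}$. So (\ref{eq:KL}) gives the bound for $\mathcal D_k$.

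\emph{Lower bound.} Take either family of Theorem~\ref{th:main}(ii), and put $t=Chk^{1/d}$, with $C$ so large that $S_i\subset B(x_i,at/2)$. The condition $k\le cN$ makes $t$ as small as required.

Apply Lemma~\ref{le:uc} to $u_i$, with $U'=U_i$, $U=\{at/2<|x-x_i|<2At\}$ and no exceptional points. By (\ref{eq:excess}), $\mathcal R\le e_i^{1/2}$. Choose $B'\subset\Omega$ well inside $U_i$. The local form of (\ref{eq:layer}) gives $\|u_i\|_{L_2(B')}\le Ch^m\|u_i\|_{U_i}$. Thus
\[
\|u_i\|_{U_i}\le C\gamma T_i(t)+C_\gamma(h/t)^m\|u_i\|_{U_i}+C_\gamma e_i^{1/2}.
\]
The middle term is absorbed for large $N$. Squaring, summing, and using (\ref{eq:up}) and (\ref{eq:low}), we obtain
\[
cht^{-d}\le C\gamma^2ht^{-d}+C_\gamma\sum_ie_i .
\]
A small fixed $\gamma$ gives $\sum e_i\ge cN^{1-1/d}/k$. Since $-\log(1-e_i)\ge e_i$, the proof is complete.
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $N\to\infty$ with $\rho$ fixed and $k=k(N)$. Then $\mathcal D_k\to0$ if and only if $k/N^{1-1/d}\to\infty$. If $k/N^{1-1/d}\to0$, the total variation distance between $\mathcal N(0,K)$ and its Vecchia approximation tends to $1$.
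\end{corollary}

\begin{proof}
Enlarging the conditioning sets does not increase the divergence, and $1/(2m)<1-1/d$. So Theorem~\ref{th:nn} gives the first claim, and shows that $\mathcal D_k\to\infty$ in the second case.

Let $\widehat Q$ be the approximating precision matrix, and let $\mu_j$ be the eigenvalues of $K\widehat Q$. Then $2\mathcal D_k=\sum(\mu_j-1-\log\mu_j)$, and the Hellinger affinity of the two laws is $\prod(2\mu_j^{1/2}/(1+\mu_j))^{1/2}$. Suppose the affinity stayed above a positive constant along a subsequence. Then the $\mu_j$ would lie in a compact subset of $(0,\infty)$, and $\sum(\mu_j-1)^2$ would be bounded. So would $\mathcal D_k$, a contradiction.
\end{proof}

\noindent\textbf{Remarks.}
(i) For $k<N^{1/(2m)}$, monotonicity gives $\mathcal D_k\ge cN^{1-1/d-1/(2m)}$. We make no claim about the exact order in that range.

(ii) These results concern the joint law of all the data. They do not contradict the more specific conjectures of \cite{KSGK} on parameter estimation and on prediction at interior points.

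\section{Optimal sparse approximations}\label{sec:sparse}

In this section, $m$ is an integer, so $m\ge2$. Let $N^{-2/d}\le\varepsilon\le1$, and put
\[
\lambda=C_1\log N,\qquad R=C_2\big(\lambda N^{1-1/d}/\varepsilon\big)^{1/(d+1)},
\]
with large constants $C_1,C_2$. Call $x_j$ \emph{peripheral} if its depth is at most $\lambda h_j$. Let $S_i$ consist of the predecessors $x_j$ of $x_i$ such that
\begin{equation}\label{eq:sets}
|x_i-x_j|\le\lambda h_i,\quad\text{or}\quad x_i,x_j\text{ are both peripheral and }|x_i-x_j|\le Rh_j .
\end{equation}
A peripheral node thus looks far along the boundary, through nodes that become coarser with distance. Including distant nodes was advocated, on empirical grounds, by Stein et al.\ \cite{SCW}.

\begin{theorem}\label{th:sparse}
Let $M=N+(N^2/\varepsilon)^{(d-1)/(d+1)}$.

\emph{(i)} The Vecchia approximation with the sets \emph{(\ref{eq:sets})} has $\mathcal D\le\varepsilon$. Its precision matrix and its triangular factor each have at most $CM(\log N)^{d+2}$ nonzero entries.

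\emph{(ii)} Suppose that $\partial\Omega$ is $C^\infty$ near one of its points. If $\widehat Q$ is any positive definite matrix such that the divergence from $\mathcal N(0,K)$ to $\mathcal N(0,\widehat Q^{-1})$ is at most $\varepsilon$, then $\widehat Q$ has at least $cM(\log N)^{-8m}$ nonzero entries.
\end{theorem}

A quantity is \emph{negligible} if it is $O(N^{-p})$, where $p$ can be made arbitrarily large by increasing $C_1$. Since $m$ is an integer, $\|u\|^2=\int\mathfrak e(u)$, where $\mathfrak e(u)=\sum_{|\alpha|\le m}c_\alpha|\partial^\alpha u|^2$ and $c_\alpha>0$.

In the next two lemmas, $Z=X_n$, $h=h_n$ is small, and $u$ is the normalized Lagrange function of $\xi\in Z$. We write $\mathsf E(A)=\int_A\mathfrak e(u)$. Also $\ip uv=\sum_{\eta\in Z}c_\eta v(\eta)$, and testing with a bump at $\eta$ gives
\begin{equation}\label{eq:coef}
|c_\eta|\le Ch^{d/2-m}\,\mathsf E(B(\eta,ch))^{1/2},
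\end{equation}
where the balls are disjoint. The first lemma uses the known argument of \cite{Mat,HNW}.

\begin{lemma}\label{le:exp}
Let $\sigma\ge c\lambda h$. If $B(z,\sigma)\subset\Omega\setminus\xi$, then $\mathsf E(B(z,\sigma/2))$ is negligible. If $|\xi-\eta|\ge\sigma$ and one of $\xi,\eta$ has depth at least $\sigma$, then $c_\eta$ is negligible.
\end{lemma}

\begin{proof}
Let $A\subset\Omega\setminus\xi$ be a spherical shell of width $Ch$. Let $A'$ be the component of its complement that does not contain $\xi$. Take a cutoff $\varphi$ of scale $h$ that vanishes on $A'$, equals $1$ on the other component, and varies only in the middle third of $A$. Then $\varphi u=u$ on $Z$. Minimality and (\ref{eq:zeros}) give
\[
\mathsf E(A')\le\int_A\mathfrak e(\varphi u)\le C\mathsf E(A),\qquad\text{so}\qquad\mathsf E(A')\le\frac{C}{C+1}\,\mathsf E(A'\cup A).
\]
Iterating over $c\sigma/h$ shells about $z$ proves the first claim. Iterating about whichever of $\xi,\eta$ is deep, and using (\ref{eq:coef}), proves the second.
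\end{proof}

\begin{lemma}\label{le:strip}
Let $\lambda h\le\sigma\le cr$ and $r\le C$. Let $A$ be the set of points $x$ within $2\sigma$ of $\partial\Omega$ such that $r/2\le|x-\xi|\le2r$. Then, up to a negligible term,
\[
\mathsf E(A)\le C(\sigma/r)\,T(u;\xi,r)^2 .
\]
\end{lemma}

\begin{proof}
Cover $A$ by boundedly many balls $B$, centred on $\partial\Omega$ and of radius a small multiple of $r$. We may assume that $4B\subset\{r/4<|x-\xi|<4r\}$, and that in $4B$ the domain lies below a Lipschitz graph with upward direction $\mathbf n$.

Let $\zeta$ be a cutoff of scale $\sigma$, equal to $1$ at the points of $3B\cap\Omega$ of depth at least $\sigma$, and supported in the points of $4B\cap\Omega$ of depth at least $\sigma/2$. By Lemma~\ref{le:exp}, $\|\zeta u\|$ is negligible. Put
\[
w=u-\zeta u,\qquad\widetilde w=w(\cdot-C\sigma\mathbf n),
\]
with $C$ so large that $\widetilde w=0$ on $2B\cap\{\delta\le2\sigma\}$. Following \cite{Sa}, let
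\[
w'=\varphi\widetilde w+(1-\varphi)w,
\]
where $\varphi$ is a cutoff of scale $r$, equal to $1$ on $B$ and supported in $2B$. Then $w'=u$ on $Z$, and $w'=0$ on $A\cap B$. Hence
\[
\mathsf E(A\cap B)\le\|w'-u\|^2=\|w'\|^2-\|u\|^2 .
\]

For $|\alpha|\le m$, the difference between $\partial^\alpha w'$ and $\varphi\,\partial^\alpha\widetilde w+(1-\varphi)\partial^\alpha w$ involves only derivatives of $\widetilde w-w$ of order less than $m$. Its $L_2$ norm is thus at most $C(\sigma/r)\|w\|_{3B}$. By convexity and a change of variables,
\[
\|w'\|^2-\|w\|^2\le\int\big(\varphi(\cdot+C\sigma\mathbf n)-\varphi\big)\,\mathfrak e(w)+C\frac\sigma r\|w\|_{3B}^2\le C\frac\sigma r\|w\|_{3B}^2 .
\]
Replacing $w$ by $u$ costs a negligible amount, and Lemma~\ref{le:cacc} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sparse}(i)]
If $\lambda h_i\ge\operatorname{diam}\Omega$, then $e_i=0$. Otherwise $h=h_i$ is small. If $x_i$ is not peripheral, then $e_i$ is negligible, by (\ref{eq:excess}) and Lemma~\ref{le:exp}.

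Let $x_i$ be peripheral, and let $v\in V_{S_i\cup x_i}$ with $\|v\|\le1$. For $r=2^jRh\le C$, $j\ge0$, take cutoffs $\psi_r$ as in the proof of Theorem~\ref{th:nn}, with $t=Rh$. Put $\sigma=\lambda r/R$. Let $\theta_r$ be a cutoff of scale $\sigma$, equal to $1$ within $\sigma$ of $\partial\Omega$ and supported within $2\sigma$ of it.

The functions $v$ and $\sum_r\theta_r\psi_rv$ agree at the nodes of $X_i$ that have depth at most $\lambda h$ or lie within $\lambda h$ of $x_i$. The other nodes have negligible coefficients. So, up to a negligible term,
\[
\ip{u_i}v=\sum_r\ip{u_i}{\theta_r\psi_rv}.
\]
Let $\ell=4r/R$. The nodes $x_j$ with $h_j\ge\ell$ precede $x_i$ and form an $\ell$-dense set. Those that lie in $B(x_i,4r)$ and have depth at most $4\sigma=\lambda\ell$ belong to $S_i$. Applying (\ref{eq:zeros}) on balls of radius $4\sigma$ centred on $\partial\Omega$ therefore gives $\|\theta_r\psi_rv\|\le C$. By Lemma~\ref{le:strip}, up to a negligible term,
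\[
e_i^{1/2}\le C(\lambda/R)^{1/2}\sum_rT_i(r).
\]
Since $(d-1)/(d+1)\ge1/3>1/(2m)$, we have $R\ge N^{1/(2md)}$, so (\ref{eq:up}) applies. Summing over dyadic Newton families gives
\[
\sum_ie_i\le C\lambda N^{1-1/d}R^{-d-1}+\text{negligible}\le\varepsilon/2
\]
if $C_2$ is large. By (\ref{eq:KL}), $\mathcal D\le\varepsilon$.

It remains to count entries. An entry $(j,l)$ with $l<j$, of either matrix, can be nonzero only if $x_j,x_l\in S_i\cup x_i$ for some $i\ge j$. If $x_i$ is not peripheral, then $|x_j-x_l|\le2\lambda h_j$, which allows $C\lambda^dN$ pairs. If $x_i$ is peripheral, then $x_j$ and $x_l$ have depths at most $2\lambda h_j$ and $2\lambda h_l$, and $|x_j-x_l|\le2Rh_l$. There are at most $C\lambda N^{1-1/d}$ such $j$. For each of them, every dyadic range contains at most $C\lambda R^{d-1}$ such $l$. The total is at most
\[
C\lambda^dN+C\lambda^3N^{1-1/d}R^{d-1}\le CM\lambda^{d+2},
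\]
as required.
\end{proof}

For the lower bound, let $Q=K^{-1}$, and let $If$ be the interpolant of $f$ on $X_N$. Then
\[
\ip{If}{Ig}=\sum Q_{\xi\eta}f(\xi)g(\eta).
\]
Let $\mathsf s$ be the signed distance to $\partial\Omega$, positive outside. Fix a compact boundary patch with nonempty relative interior inside the smooth part of $\partial\Omega$. For $z$ in this patch, choose a unit tangent vector $\mathbf t$ at $z$ and put
\[
f_\pm(x)=\mathsf s(x)^{m-1}\,\zeta\big((x-z)/t\mp2\mathbf t\big),
\]
where $\zeta\ge0$ is a smooth radial function supported in the unit ball, with $\zeta(0)>0$.

\begin{lemma}\label{le:dtn}
If $t$ and $h_N/t$ are small enough, then $\ip{If_+}{If_-}\le-ct^{d-2}$.
\end{lemma}

\begin{proof}
Consider any sequence of such configurations with $t\to0$ and $h_N/t\to0$. Move $z$ to the origin, rotate $\mathbf t$ and the outward normal onto the first and last axes, and dilate by $1/t$. The domains converge locally to $\{x_d<0\}$. For $f=f_+\pm f_-$, the functions $t^{1-m}f$ converge in $C^m$ to $f_*=x_d^{m-1}\zeta_*$, where $\zeta_*$ is the corresponding sum or difference of translates of $\zeta$. We claim that
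\begin{equation}\label{eq:gamma}
t^{2-d}\|If\|^2\to\min\Big\{\int|\nabla^mw|^2:\ w=f_*\text{ on }\{x_d\le0\}\Big\}.
\end{equation}
The left side is the least value of $\ip ww_t$ among interpolants of the rescaled data. By (\ref{eq:zeros}), the minimizers are bounded in $H^m$ on bounded sets. Their weak limits equal $f_*$ on $\{x_d\le0\}$, which gives the lower bound. For the upper bound, add to the rescaled data a fixed $v\in C_c^\infty(\{x_d>0\})$. The sum is an interpolant for small $t$. By Hardy's inequality, such $v$ are dense among the admissible differences $w-f_*$. This proves (\ref{eq:gamma}).

On $x_d=0$, the only nonzero Dirichlet datum of $f_*$ is $\partial_d^{m-1}f_*=(m-1)!\,\zeta_0$, where $\zeta_0=\zeta_*(\cdot,0)$. Take Fourier transforms in $x'=(x_1,\dots,x_{d-1})$ and rescale $x_d$ by $|\omega'|$. The minimum in (\ref{eq:gamma}) is then seen to equal
\[
\int_{x_d<0}|\nabla^mf_*|^2+c\int|\omega'|\,|\widehat{\zeta_0}(\omega')|^2d\omega',\qquad c>0 .
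\]
Now polarize. The first term drops out, because the two translates of $\zeta$ have disjoint supports. Off the diagonal, the multiplier $|\omega'|$ has kernel $-c|x'-y'|^{-d}$. So $t^{2-d}\ip{If_+}{If_-}$ tends to a fixed negative number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sparse}(ii)]
The diagonal of $\widehat Q$ has $N$ nonzero entries, so only the second term of $M$ matters. Put $h=h_N$ and $q=h^{2m-d}Q$. By (\ref{eq:bessel}), $q$ has spectral norm at most $C$. Define $t$ by
\[
t^{d+1}=c_0\lambda^{2-4m}h^2/\varepsilon,
\]
with a small constant $c_0$. Since $h^2\le\varepsilon\le1$, we have $t\to0$ and $t\ge h^{3/4}\ge h^{1-1/(2m)}$ for large $N$.

Let $\mathcal P$ be the set of pairs of nodes $(\xi,\eta)$, both of depth at most $\lambda h$, with $2t\le|\xi-\eta|\le6t$. It has at most $C\lambda(t/h)^{d-1}$ elements in each row, and at most $C\lambda^2h^{2-2d}t^{d-1}$ in all. By (\ref{eq:coef}), Lemma~\ref{le:strip} with $r=7t/2$ and $\sigma=\lambda h$, and (\ref{eq:up}),
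\begin{equation}\label{eq:l2}
\sum_{\mathcal P}q_{\xi\eta}^2\le C\lambda h^2t^{-d-1}.
\end{equation}
Next, apply Lemma~\ref{le:dtn} at $ct^{1-d}$ points $z$ that are $10t$ apart. By Lemma~\ref{le:exp}, pairs outside $\mathcal P$ contribute negligibly to $\ip{If_+}{If_-}$. At nodes of depth at most $\lambda h$, we have $|f_\pm|\le C(\lambda h)^{m-1}$. Therefore
\begin{equation}\label{eq:l1}
\sum_{\mathcal P}|q_{\xi\eta}|\ge c\lambda^{2-2m}h^{2-d}t^{-1}.
\end{equation}

Suppose that $\widehat Q$ has fewer than
\[
M_0=c_1\lambda^{3-4m}h^{2-2d}t^{d-1}
\]
nonzero entries, with $c_1$ small. Let $\mathcal P'$ be the part of $\mathcal P$ on which $\wid\widehat Q$ vanishes. By (\ref{eq:l2}) and the Cauchy--Schwarz inequality, (\ref{eq:l1}) remains true for $\mathcal P'$ with half the constant.

Let $\Theta_{\xi\eta}=-\tau\operatorname{sign}q_{\xi\eta}$ on $\mathcal P'$ and $\Theta_{\xi\eta}=0$ elsewhere, where $\tau=c_2\lambda^{-2m}(h/t)^d$. Put
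\[
J=q^{1/2}\Theta q^{1/2},\qquad W=K^{1/2}\widehat QK^{1/2}.
\]
The row count shows that the symmetric matrix $J$ has spectral norm at most $1/2$. The eigenvalues of $(\mathrm{Id}-J)W$ are positive, so its trace is at least $N$ plus the logarithm of its determinant. Consequently,
\begin{align*}
2\mathcal D&=\tr W-N-\log\det W\ \ge\ \tr(JW)+\log\det(\mathrm{Id}-J)\\
&\ge\tr\big(J(W-\mathrm{Id})\big)-\tr J^2\ \ge\ \tau\sum_{\mathcal P'}|q_{\xi\eta}|-C\tau^2\,\#\mathcal P .
\end{align*}
For small $c_2$, the right side is at least $c\lambda^{2-4m}h^2t^{-d-1}=c\varepsilon/c_0$. This exceeds $2\varepsilon$ if $c_0$ is small, a contradiction. So $\widehat Q$ has at least
\[
M_0\ge c\lambda^{-8m}(N^2/\varepsilon)^{(d-1)/(d+1)}
\]
nonzero entries.
\end{proof}

\noindent\textbf{Remarks.}
(i) For fixed $\varepsilon$, we have $M\asymp N$ exactly when $d\le3$. For $d=2$, computing the factor costs $\sum(\#S_i)^3=O(N\varepsilon^{-1}\log^CN)$ operations. This extends the near-linear guarantee of \cite{SKO}, at fixed accuracy, to planar \mat\ kernels of integer order without boundary conditioning.

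(ii) A Vecchia approximation with $\#S_i\le k$ has at most $N(k+1)^2$ nonzero precision entries. So if $d\ge4$ and the boundary has a smooth piece, as for a cube or a ball, no ordering and no choice of conditioning sets of polylogarithmic size gives $\mathcal D\le1$.

(iii) We have not proved Theorem~\ref{th:sparse}(ii) for Lipschitz boundaries with no smooth piece.

\end{document}
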